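# Stability of porous medium type systems for all exponents, and the sharp range of local stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moring and Rainer proved that weak solutions of $\partial_tu=\operatorname{div}A(x,t,u,D(|u|^{m-1}u))$ are stable with respect to $m$ when $m>\frac{n-2}{n+2}$. For the Cauchy–Dirichlet problem we remove this restriction. We prove strong convergence of gradients for every $m\in(0,\infty]$, and convergence uniformly in time in the energy space for every finite $m$. For local solutions we show that their restriction is necessary for strong convergence in the energy space, and we prove a weaker form of stability for all $m>0$. We also show that their additional energy hypothesis can be dropped if and only if $m>\frac n{n+4}$. All results are proved for systems with $p$-growth, where the vector field and $p\in(1,\infty)$ may vary together with $m$.

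## 1. Introduction

### 1.1 Previous results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. Put $Q_\tau=\Omega\times(0,\tau)$ and $Q=Q_T$. We write $z=(x,t)$ and $[\xi]^\alpha=|\xi|^{\alpha-1}\xi$.

To my knowledge, the best stability results for general porous medium type systems are those of Moring and Rainer [MR, Theorems 2.3 and 2.7]. They consider a fixed, strongly monotone field $A$ of linear growth and exponents $m_i\to m>m_c:=\frac{n-2}{n+2}$. They prove two theorems.

* For solutions of a Cauchy–Dirichlet problem, a subsequence of $[u_i]^{m_i}$ converges in $L^2(0,T;W^{1,2}(\Omega))$, and the limit solves the limit problem.
* For local solutions, the corresponding local convergence holds if $[u_i]^{m_i}$ converges weakly in $L^2_{\rm loc}$ and, when $m<1$, $|u_i|^{m_i+1}$ is bounded in $L^1_{\rm loc}$.

More is known for scalar equations. Bénilan and Crandall [BC] treat $\partial_tu=\Delta\varphi(u)$ in $L^1$. Lukkari [Lu] treats nonnegative solutions of the model equation for $m>\frac{n-2}n$. Structural stability at fixed $p$ is proved in [ABKO] for entropy solutions and, uniformly in time, in [DET]. Kinnunen and Parviainen [KP] vary $p$ at $m=1$, using global higher integrability. Rates for particular scalar equations are given in [DGMS, KL], and the scalar limit $m\to\infty$ is studied in [CF, GQ, Da], among many others.

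### 1.2 Setting

For $0<m<\infty$ and $y\in\mathbb R^N$ put
$$r=1+\frac1m,\qquad r'=m+1,\qquad \Phi_m(y)=\frac{|y|^{m+1}}{m+1}.$$
For $m=\infty$ put $r=1$ and $r'=\infty$, and let $\Phi_\infty$ be $0$ on the closed unit ball and $+\infty$ elsewhere. We study
$$\partial_tu=\operatorname{div}A(z,u,Dv),\qquad v\in\partial\Phi_m(u),\tag{1.1}$$
for $u,v:Q\to\mathbb R^N$. If $m<\infty$, the inclusion means $v=[u]^m$, so $|v|^r=|u|^{m+1}$. If $m=\infty$, it is the Hele-Shaw relation $|u|\le1$, $u\cdot v=|v|$.

Let $A$ have growth exponent $p$, as in (A) below. A *local solution* is a pair with $u\in L^{r'}_{\rm loc}(Q)$, $v\in L^r_{\rm loc}(Q)$ and $v,Dv\in L^p_{\rm loc}(Q)$ that satisfies the equation in distributions and the inclusion a.e.

Let $g,Dg\in L^p(Q)$ and $g,\partial_tg\in L^r(Q)$. A *solution with data $(u_0,g)$* is a local solution such that $u:[0,T]\to L^{r'}(\Omega)$ is weak-$*$ continuous, $u(0)=u_0$, and $v-g\in L^p(0,T;W_0^{1,p}(\Omega))$. The solutions of [MR] belong to this class by [MR, §4.2].

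Our structural hypothesis is the following.

**(A)** $p_i\to p$ in $(1,\infty)$, and $A_i,A:Q\times\mathbb R^N\times\mathbb R^{Nn}\to\mathbb R^{Nn}$ are Carathéodory maps. There are $0<\nu\le L$ such that, for a.e. $z$ and all $y,\xi$,
$$A_i(z,y,\xi)\cdot\xi\ge\nu|\xi|^{p_i},\qquad |A_i(z,y,\xi)|\le L|\xi|^{p_i-1}.$$
Moreover, $A_i(z,y,\cdot)$ is monotone, $A(z,y,\cdot)$ is strictly monotone, and $A_i(z,\cdot,\cdot)\to A(z,\cdot,\cdot)$ locally uniformly.

Let $a_i\to a$ in $[1,\infty)$. On a set of finite measure, we say that **$f_i\to f$ in $L^{(a_i)}$** if $[f_i]^{a_i}\to[f]^a$ in $L^1$. By Vitali's theorem, this means that $f_i\to f$ in measure and $|f_i|^{a_i}$ is uniformly integrable. For $a_i\equiv a$ it is strong convergence in $L^a$.

Throughout, $(u_i,v_i)$ solves (1.1) with $(m_i,p_i,A_i)$, where $0<m_i<\infty$. We write $r_i=1+1/m_i$ and $G_i=A_i(z,u_i,Dv_i)$.

### 1.3 Results

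For the boundary value problem we use two further hypotheses.

**(B)** Either $p_i\ge p$ for all $i$, or $W^{1,p}(\Omega)\cap\bigcap_{1<s<p}W_0^{1,s}(\Omega)=W_0^{1,p}(\Omega)$.

This holds for every $\Omega$ when $p_i\equiv p$, and for every sequence $p_i$ when $\Omega$ is Lipschitz.

**(D)** The data converge in the following sense:

* $g_i\to g$ and $Dg_i\to Dg$ in $L^{(p_i)}(Q)$;
* $g_i\to g$ and $\partial_tg_i\to\partial_tg$ in $L^{(r_i)}(Q)$;
* $u_{0,i}\rightharpoonup u_0$ in $L^1(\Omega)$ and $\int\Phi_{m_i}(u_{0,i})\to\int\Phi_m(u_0)<\infty$.

**Theorem 1 (Cauchy–Dirichlet problem).** *Let $m_i\to m\in(0,\infty]$ and assume (A), (B), (D). If $m=\infty$, assume that the fields do not depend on $u$. Let $(u_i,v_i)$ be solutions with data $(u_{0,i},g_i)$. Then there are a subsequence and a solution $(u,v)$ of (1.1) with data $(u_0,g)$ such that*
$$v_i\to v\quad\text{and}\quad Dv_i\to Dv\qquad\text{in }L^{(p_i)}(Q),\tag{1.2}$$
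*and $u_i(t)\rightharpoonup u(t)$ in $L^1(\Omega)$ for every $t$. If $m<\infty$, then $u\in C([0,T];L^{m+1}(\Omega))$ and*
$$\sup_{0\le t\le T}\int_\Omega\big|[u_i(t)]^{m_i+1}-[u(t)]^{m+1}\big|\,dx\to0.\tag{1.3}$$

If the limit problem has a unique solution, the whole sequence therefore converges. Proposition 4.1 treats the endpoint $m=0$ under additional assumptions.

For local solutions we consider two bounds.

**(H1)** $|v_i|^{p_i}$ is bounded in $L^1_{\rm loc}(Q)$.

**(H2)** $|u_i|^{m_i+1}$ is bounded in $L^1_{\rm loc}(Q)$.

The relevant thresholds are
$$p_\#=\frac{p(n+p)}n\;<\;p^*=\frac{np}{n-p}\qquad(p^*=\infty\text{ if }p\ge n).$$

**Theorem 2 (local solutions).** *Let $m_i\to m\in(0,\infty)$, assume (A), and let $(u_i,v_i)$ be local solutions satisfying (H1). In (a)–(c) assume also (H2).*

*(a) A subsequence converges a.e. to a local solution $(u,v)$ of (1.1). Moreover, $v_i\to v$ in $L^q_{\rm loc}$ for $q<p(1+r/n)$, and $Dv_i\to Dv$ a.e. and in $L^q_{\rm loc}$ for $q<p$.*

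*(b) Along a further subsequence there are Radon measures $\sigma,\mu\ge0$ on $Q$ with*
$$\Phi_{m_i}(u_i)\overset*\rightharpoonup\Phi_m(u)+\sigma,\qquad G_i\cdot Dv_i\overset*\rightharpoonup A(z,u,Dv)\cdot Dv+\mu,\qquad \partial_t\sigma=-\mu .$$
*We have $Dv_i\to Dv$ in $L^{(p_i)}_{\rm loc}(Q)$ if and only if $\partial_t\sigma=0$. If $U\subset\Omega$ is open and $|u_i|^{m_i+1}$ is uniformly integrable on $U\times(t_1,t_2)$, with $t_1<t_2$, then $Dv_i\to Dv$ in $L^{(p_i)}_{\rm loc}(U\times(t_1,T))$.*

*(c) If $r<p^*$, then $\sigma=\mu=0$, so $Dv_i\to Dv$ in $L^{(p_i)}_{\rm loc}(Q)$.*

*(d) If $r<p_\#$, then (H2) follows from (H1).*

If $v_i$ converges in distributions, the limit is determined. The convergences in (a) and (c), other than the a.e. ones, then hold for the whole sequence.

Both thresholds are sharp, including their endpoints. This is so even for fixed $m$ and $p$ and the scalar model equation
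$$\partial_tu=\operatorname{div}[Dv]^{p-1},\qquad v=[u]^m.\tag{1.4}$$

**Theorem 3 (sharpness).** *In each of the following cases there are a cylinder $Q$, a compact set $K\subset Q$, and local solutions of (1.4) with the stated properties.*

*(a) If $r\ge p^*$: the solutions are nonnegative, (H1) and (H2) hold, $v_i\to0$ in $L^p(Q)$, and $\liminf\iint_K|Dv_i|^p>0$.*

*(b) If $p_\#\le r<p^*$: $v_i\rightharpoonup0$ in $L^p(Q)$ and $\iint_K|Dv_i|^p\to\infty$.*

### 1.4 What is new

Take $p_i\equiv2$ and $A_i\equiv A$. The data of [MR] satisfy (D), by [MR, Lemma 6.1] and dominated convergence. Theorem 1 thus contains their global theorem. It extends the range from $(m_c,\infty)$ to $(0,\infty]$ on every bounded open set, and it adds (1.3).

For $p=2$, the condition $r<p^*$ means $m>m_c$, and $r<p_\#$ means $m>\frac n{n+4}$. For local solutions with $v_i\rightharpoonup v$ in $L^2_{\rm loc}$, Theorems 2 and 3 give a complete answer.

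| Range of $m$ | Must $Dv_i\to Dv$ in $L^2_{\rm loc}$? |
|---|---|
| $m>\frac n{n+4}$ | Yes, without (H2). In [MR] this was known for $m\ge1$. |
| $m_c<m\le\frac n{n+4}$ | Yes under (H2), as in [MR]. No without (H2). |
| $0<m\le m_c$ | No, even under (H2). However, under (H2) the limit is a solution and the gradients converge in $L^q_{\rm loc}$ for all $q<2$. |

We also allow $p$, the field and the data to vary, and we need only strict monotonicity in $\xi$. The condition in [MR] compares $A(z,y,\xi)$ with $A(z,y',\eta)$ for all $y,y'$. Letting $\eta\to\xi$ from every direction shows that it forces $A$ to be independent of $y$. Hypothesis (A) permits true dependence on $u$.

No higher integrability of gradients is used. The convexity proof of the chain rule goes back to Alt and Luckhaus [AL]. Lemma 2.3 is a standard compensated compactness argument; see [Mo]. Deducing uniform-in-time convergence from an energy identity is the method of [DET]. The main additional step is to combine these tools with a radially truncated energy. Its cutoff varies logarithmically, so no sign condition on the coupling between the equations is needed.

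## 2. Tools

We use the following form of Scheffé's lemma. If $0\le f_i\to f$ in measure and $\limsup\int f_i\le\int f<\infty$, then $f_i\to f$ in $L^1$.

**Lemma 2.1.** *On a set of finite measure, let $h_i\rightharpoonup h$ in $L^1$, let $b_i\to b$ in $[1,\infty]$, and assume $\sup_i\|h_i\|_{b_i}<\infty$.*

*(i) $\|h\|_b\le\liminf\|h_i\|_{b_i}$.*

*(ii) If $b>1$ and $f_i\to f$ in $L^{(b_i')}$, then $\int f_i\cdot h_i\to\int f\cdot h$.*

*(iii) If $1<b<\infty$ and $\int|h_i|^{b_i}\to\int|h|^b$, then $h_i\to h$ in $L^{(b_i)}$.*

*Proof.* (i) For $s=1$ and for $1<s<b$, weak lower semicontinuity and Hölder's inequality give $\|h\|_s\le V^{1/s-1/b}\liminf\|h_i\|_{b_i}$, where $V$ is the measure of the set. Let $s\to b$.

(ii) Let $P_k$ be the projection onto the ball of radius $k$. By uniform integrability, $\sup_i\|f_i-P_kf_i\|_{b_i'}\to0$ as $k\to\infty$. For fixed $k$, we have $P_kf_i\to P_kf$ in every $L^s$ with $s<\infty$. Hence $\int P_kf_i\cdot h_i\to\int P_kf\cdot h$. Now let $k\to\infty$.

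(iii) Put $y_i=[h]^{b/b_i'}$. Then $y_i\to[h]^{b-1}$ pointwise and in $L^{(b_i')}$. By (ii), the nonnegative functions
$$\frac{|h_i|^{b_i}}{b_i}+\frac{|y_i|^{b_i'}}{b_i'}-h_i\cdot y_i$$
tend to $0$ in $L^1$. Along any subsequence on which they tend to $0$ a.e., $h_i$ is bounded at a.e. point. Each cluster value gives equality in Young's inequality with $[h]^{b-1}$, so it equals $h$. Thus $h_i\to h$ in measure, and Scheffé's lemma concludes the proof. ∎

In the next lemma, the flux $G$ need not be a function of the solution.

**Lemma 2.2 (chain rule).** *Let $1<p<\infty$ and $1\le r<\infty$. Let $F:\mathbb R^N\to[0,\infty]$ be convex and lower semicontinuous, with $F(0)=0$. Suppose that $\partial_tu=\operatorname{div}G$ in $Q$ and $w\in\partial F(u)$ a.e.*

*(a) If $u\in L^{r'}_{\rm loc}$, $w\in L^r_{\rm loc}$, $w,Dw\in L^p_{\rm loc}$ and $G\in L^{p'}_{\rm loc}$, then*
$$\iint F(u)\,\partial_t\zeta=\iint G\cdot D(\zeta w)\qquad\text{for all }\zeta\in C_c^1(Q).\tag{2.1}$$

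*(b) Suppose that $u:[0,T]\to L^{r'}(\Omega)$ is weak-$*$ continuous, $G\in L^{p'}(Q)$, $w,g,\partial_tg\in L^r(Q)$ and $w-g\in L^p(0,T;W_0^{1,p}(\Omega))$. Let $0\le\omega\in C^1(\mathbb R^n)$ and put $E(t)=\int_\Omega\omega\,(F(u(t))-u(t)\cdot g(t))$. Then for every $\tau\in[0,T]$,*
$$E(\tau)+\iint_{Q_\tau}\Big(G\cdot D\big(\omega(w-g)\big)+\omega\,u\cdot\partial_tg\Big)=E(0).\tag{2.2}$$

*Proof.* Since $0\le F(u)\le u\cdot w$, the function $F(u)$ is locally integrable in (a) and integrable in (b). For $h\ne0$ write $f_h(t)=\frac1h\int_t^{t+h}f$.

(a) By linearity we may assume $\zeta\ge0$. Near $\operatorname{supp}\zeta$, for small $|h|$, we have $u(t+h)-u(t)=h\operatorname{div}G_h(t)$. By mollification, this identity can be tested with $\zeta w$. Convexity gives
$$\iint\zeta\,\big(F(u(t+h))-F(u(t))\big)\ge-h\iint G_h\cdot D(\zeta w).$$
Move the time shift onto $\zeta$ and divide by $h$. The limits $h\downarrow0$ and $h\uparrow0$ give the two inequalities in (2.1).

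(b) By truncation, $C_c^\infty(\Omega)$ is dense in $W_0^{1,p}\cap L^r$. For $\phi$ in this space and all $s,t\in[0,T]$, the equation and weak continuity therefore give
$$\int_\Omega(u(s)-u(t))\cdot\phi=-\int_t^s\!\!\int_\Omega G\cdot D\phi .\tag{2.3}$$
Take $\phi=\phi(t):=\omega(w-g)(t)$. By convexity, for a.e. $t$ and every $s$,
$$E(s)-E(t)\ge-\int_t^s\!\!\int_\Omega\big(G(\tau)\cdot D\phi(t)+\omega\,u(s)\cdot\partial_tg(\tau)\big)\,dx\,d\tau.\tag{2.4}$$

Put $s=t+h$, integrate against a nonnegative function in $C_c^\infty(0,T)$, divide by $h$, and let $h\to0^\pm$. Locally in time, $G_h\to G$ in $L^{p'}$ and $(\partial_tg)_h\to\partial_tg$ in $L^r$. Also, $u$ is bounded and weak-$*$ continuous with values in $L^{r'}$. We obtain
$$E'=-\int_\Omega(G\cdot D\phi+\omega\,u\cdot\partial_tg)\qquad\text{in }\mathcal D'(0,T).$$
Thus $E=\tilde E$ a.e., where $\tilde E$ is absolutely continuous on $[0,T]$ and satisfies (2.2).

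The function $E$ is lower semicontinuous, so $E\le\tilde E$ everywhere. Conversely, fix $s\in[0,T]$ and average (2.4) over $t$ in an interval $I\subset[0,T]$ having $s$ as an endpoint. Hölder's inequality gives
$$E(s)-\frac1{|I|}\int_I\tilde E\ge-\|G\|_{L^{p'}(\Omega\times I)}\|D\phi\|_{L^p(\Omega\times I)}-C\int_I\|\partial_tg\|_{L^r(\Omega)} .$$
Letting $|I|\to0$ yields $E(s)\ge\tilde E(s)$. ∎

**Lemma 2.3.** *Let $1<s<\infty$ and $q>s'$. Suppose that $u_i\rightharpoonup u$ in $L^s_{\rm loc}(Q)$ and $\partial_tu_i=\operatorname{div}G_i$, with $G_i$ bounded in $L^1_{\rm loc}$. Let $w_i$ be bounded in $L^q_{\rm loc}$, with $Dw_i$ bounded in $L^1_{\rm loc}$. Then $\iint\zeta\,(u_i-u)\cdot w_i\to0$ for every $\zeta\in C_c^\infty(Q)$.*

*Proof.* Let $j_\varepsilon$ be an even mollifier in $x$, and put $f_i=\zeta w_i$. The integral equals
$$\iint(u_i-u)\cdot(f_i-j_\varepsilon*f_i)+\iint\big(j_\varepsilon*(u_i-u)\big)\cdot f_i .$$
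We have $\|f_i-j_\varepsilon*f_i\|_1\le C\varepsilon$. By interpolation with $L^q$, the first term tends to $0$ as $\varepsilon\to0$, uniformly in $i$.

For fixed small $\varepsilon$, the equation shows that $j_\varepsilon*u_i$ is bounded in space-time $W^{1,1}$ near $\operatorname{supp}\zeta$. It is also bounded in $L^s$, and $q'<s$. By Rellich's theorem it converges to $j_\varepsilon*u$ in $L^{q'}(\operatorname{supp}\zeta)$. So the second term tends to $0$ as $i\to\infty$. ∎

**Lemma 2.4 (monotonicity).** *(a) Let $\beta_i:\mathbb R^d\to\mathbb R^d$ be monotone and converge locally uniformly to a continuous, strictly monotone map $\beta$. If $(\beta_i(\xi_i)-\beta_i(\xi))\cdot(\xi_i-\xi)\to0$, then $\xi_i\to\xi$.*

*(b) Assume (A), and let $U\subset Q$ be measurable. Suppose that $u_i\to u$ a.e., or that the fields do not depend on $u$. Suppose also that $\sup_i\iint_U|Dv_i|^{p_i}<\infty$, and that $Dv_i\rightharpoonup Dv$ and $G_i\rightharpoonup G$ in $L^1(U)$. Put*
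$$e_i=\big(G_i-A_i(z,u_i,Dv)\big)\cdot(Dv_i-Dv)\ge0 .$$
*If $0\le\chi_i\le1$ and $\chi_i\to\chi$ a.e., then for every $k$,*
$$\limsup_i\iint_{U\cap\{|Dv|\le k\}}\chi_ie_i\le\limsup_i\iint_U\chi_i\,G_i\cdot Dv_i-\iint_U\chi\,G\cdot Dv.\tag{2.5}$$
*If $e_i\to0$ in measure on $U$, then $Dv_i\to Dv$ in measure and $G=A(z,u,Dv)$ on $U$.*

*Proof.* (a) Suppose $|\xi_i-\xi|\ge\delta>0$ along a subsequence. Let $\eta_i$ be the point of the segment $[\xi,\xi_i]$ at distance $\delta$ from $\xi$. We may assume $\eta_i\to\eta$. Monotonicity gives
$$(\beta_i(\xi_i)-\beta_i(\xi))\cdot(\xi_i-\xi)\ge(\beta_i(\eta_i)-\beta_i(\xi))\cdot(\eta_i-\xi)\to(\beta(\eta)-\beta(\xi))\cdot(\eta-\xi)>0,$$
a contradiction.

(b) By Lemma 2.1(i), $Dv\in L^p(U)$ and $G\in L^{p'}(U)$. Let $U_l=U\cap\{|Dv|\le l\}$ with $l\ge k$. On $U_l$, the functions $\chi_iDv$ and $\chi_iA_i(z,u_i,Dv)$ are uniformly bounded and converge a.e. By Lemma 2.1(ii),
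$$\iint_{U_l}\chi_ie_i=\iint_{U_l}\chi_i\,G_i\cdot Dv_i-\iint_{U_l}\chi\,G\cdot Dv+o(1).$$
Use $e_i\ge0$ and $G_i\cdot Dv_i\ge0$, and let $i\to\infty$ and then $l\to\infty$. This proves (2.5).

If $e_i\to0$ in measure, apply (a) pointwise along subsequences on which $e_i\to0$ a.e. This gives $Dv_i\to Dv$ in measure. Hence $G_i\to A(z,u,Dv)$ in measure, which identifies $G$. ∎

## 3. Proof of Theorem 2

Fix $(x_0,t_0)\in Q$ and write $Z_\rho=B_\rho(x_0)\times(t_0-\rho,t_0+\rho)$. Let $R\le1$ be such that $Z_R\Subset Q$.

**Lemma 3.1.** *Let $(u,v)$ be a local solution with $m<\infty$, and put $\ell=p(1+r/n)$. For $0<\rho<\rho'\le R$,*
$$\iint_{Z_\rho}|Dv|^p\le CX,\qquad\iint_{Z_\rho}|v|^\ell\le CX^{1+p/n},\qquad X:=\frac1{(\rho'-\rho)^p}\iint_{Z_{\rho'}}(|v|^r+|v|^p).$$
*The constant $C=C(n,\nu,L,m,p)$ is locally bounded in $(m,p)\in(0,\infty)\times(1,\infty)$.*

*Proof.* Choose $\eta\in C_c^\infty(Z_{\rho'};[0,1])$ with $\eta=1$ on $Z_\rho$ and $|D\eta|+|\partial_t\eta|\le C/(\rho'-\rho)$. Use (2.1) with $F=\Phi_m$ and $\zeta=\eta^p\psi(t)$, where $\psi$ approximates $1_{\{t<\tau\}}$. Young's inequality gives
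$$\operatorname*{ess\,sup}_t\int\eta^p|v|^r+\iint\eta^p|Dv|^p\le CX .$$

Let $0\le f\in C_c^1(\mathbb R^n)$ and put $\gamma=\ell-r/n$, so that $(\gamma-1)p'=\ell$. Hölder's inequality and the $W^{1,1}$ Sobolev inequality give
$$\int f^\ell\le\|f^\gamma\|_{\frac n{n-1}}\Big(\int f^r\Big)^{1/n}\le c_n\gamma\,\|Df\|_p\Big(\int f^\ell\Big)^{1/p'}\Big(\int f^r\Big)^{1/n}.$$
Hence $\int f^\ell\le(c_n\gamma)^p\int|Df|^p\,(\int f^r)^{p/n}$. By approximation this applies to $f=\eta^p|v|$ for a.e. $t$. Integrate in time. ∎

We now assume (H1) and (H2) and pass to subsequences freely. By Lemma 3.1, the functions $|Dv_i|^{p_i}$, $|G_i|^{p_i'}$ and $|v_i|^{\ell_i}$ are bounded in $L^1_{\rm loc}$, where $\ell_i=p_i(1+r_i/n)\to\ell>p$. Fix $1<s<m+1$. We may assume that $u_i\rightharpoonup u$ in $L^s_{\rm loc}$ and $G_i\rightharpoonup G$ in $L^1_{\rm loc}$. Then $\partial_tu=\operatorname{div}G$.

**Step 1: pointwise convergence of $u_i$.** Define
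$$\beta_i(y)=\frac{[y]^{m_i}}{1+|y|^{m_i}},\qquad\beta(y)=\frac{[y]^m}{1+|y|^m}.$$
These maps are gradients of strictly convex radial functions. They are bounded by $1$, and $\beta_i\to\beta$ locally uniformly.

The functions $w_i=\beta_i(u_i)=v_i/(1+|v_i|)$ satisfy $|Dw_i|\le|Dv_i|$, so Lemma 2.3 applies to them. Also $\beta_i(u)\to\beta(u)$ in $L^{s'}$. Therefore
$$\iint\zeta\,(\beta_i(u_i)-\beta_i(u))\cdot(u_i-u)\to0\qquad\text{for }0\le\zeta\in C_c^\infty(Q).$$
The integrand is nonnegative. By Lemma 2.4(a), $u_i\to u$ a.e. along a subsequence.

Consequently $v_i\to v:=[u]^m$ a.e. and in $L^q_{\rm loc}$ for $q<\ell$, and $Dv_i\rightharpoonup Dv$ in $L^1_{\rm loc}$. By Lemma 2.1(i), $u\in L^{m+1}_{\rm loc}$, $Dv\in L^p_{\rm loc}$ and $G\in L^{p'}_{\rm loc}$. Since $\ell>p$,
$$v_i\to v\quad\text{in }L^{(p_i)}_{\rm loc}.\tag{3.1}$$

**Step 2: the truncated energy.** Fix $k\ge1$ and $0<\varepsilon<1$. Choose a smooth $\theta_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[2,\infty)$, with $|\theta_0'|\le1$. Put $\theta(s)=\theta_0(\varepsilon\log(s/k))$ and $\theta(0)=1$. Then $\theta=1$ on $[0,k]$, $\theta$ has bounded support, and $s|\theta'(s)|\le\varepsilon$. Define
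$$H_i(y)=\int_0^{|y|}\theta(s^{m_i})\,s^{m_i}\,ds,$$
and define $H$ in the same way with $m$. The $H_i$ are uniformly bounded and converge uniformly to $H$.

The function $s\mapsto s(1+\theta(s))$ is increasing. Hence $\Phi_{m_i}+H_i$ is convex, with gradient $(1+\theta(|v_i|))v_i$ at $u_i$. Apply (2.1) to $\Phi_{m_i}+H_i$ and to $\Phi_{m_i}$, and subtract. For $\zeta\in C_c^\infty(Q;[0,1])$ we get
$$\iint\zeta\,\theta(|v_i|)\,G_i\cdot Dv_i=\iint H_i(u_i)\,\partial_t\zeta-\iint\theta(|v_i|)\,G_i\cdot(v_i\otimes D\zeta)-\mathcal R_i,\tag{3.2}$$
where
$$|\mathcal R_i|=\Big|\iint\zeta\,\theta'(|v_i|)\,G_i\cdot(v_i\otimes D|v_i|)\Big|\le\varepsilon\iint\zeta\,|G_i||Dv_i|\le C\varepsilon .$$
Here $C$ is independent of $i$, $k$ and $\varepsilon$.

Lemma 2.2(a) also applies to $(u,v,G)$. So (3.2) holds for the limit, with the same kind of remainder. The first two terms on the right of (3.2) converge to their counterparts: the first by dominated convergence, the second by (3.1) and Lemma 2.1(ii). Thus
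$$\limsup_i\iint\zeta\,\theta(|v_i|)\,G_i\cdot Dv_i\le\iint\zeta\,\theta(|v|)\,G\cdot Dv+C\varepsilon .$$

Given a compact set $K\subset Q$, take $\zeta=1$ on $K$. By (2.5) with $\chi_i=\zeta\theta(|v_i|)$,
$$\limsup_i\iint_{K\cap\{|Dv|\le k,\ |v_i|\le k\}}e_i\le C\varepsilon .$$
The left side does not depend on $\varepsilon$, so it is zero. The omitted part of $K$ has measure at most $C/k$. Hence $e_i\to0$ locally in measure.

By Lemma 2.4(b), $G=A(z,u,Dv)$ and, along a subsequence, $Dv_i\to Dv$ a.e. The gradient bound then gives convergence in $L^q_{\rm loc}$ for $q<p$. This proves (a).

**Step 3: defect measures.** The measures $\sigma$ and $\mu$ exist by weak-$*$ compactness and are nonnegative by Fatou's lemma. By (2.1),
$$\iint\Phi_{m_i}(u_i)\,\partial_t\zeta=\iint\zeta\,G_i\cdot Dv_i+\iint G_i\cdot(v_i\otimes D\zeta).$$
By (3.1), the last term converges to $\iint G\cdot(v\otimes D\zeta)$. Passing to the limit and subtracting the identity for $(u,v)$ gives $\int\partial_t\zeta\,d\sigma=\int\zeta\,d\mu$. That is, $\partial_t\sigma=-\mu$.

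By Scheffé's lemma, $\mu$ vanishes on an open set if and only if $G_i\cdot Dv_i\to G\cdot Dv$ in $L^1_{\rm loc}$ there. Since $\nu|Dv_i|^{p_i}\le G_i\cdot Dv_i\le L|Dv_i|^{p_i}$, this is equivalent to $Dv_i\to Dv$ in $L^{(p_i)}_{\rm loc}$ on that set.

Suppose that $|u_i|^{m_i+1}$ is uniformly integrable on $U\times(t_1,t_2)$, so that $\sigma=0$ there. For $0\le\phi\in C_c^\infty(U)$, the distribution $\psi\mapsto\int\phi(x)\psi(t)\,d\sigma$ is nonnegative and has nonpositive derivative. It vanishes on $(t_1,t_2)$, hence on $(t_1,T)$. So $\sigma=\mu=0$ on $U\times(t_1,T)$. This proves (b).

The inequality $r<p^*$ is equivalent to $r<\ell$. In that case $|u_i|^{m_i+1}=|v_i|^{r_i}$ is locally uniformly integrable, which proves (c).

**Step 4: proof of (d).** Assume only (H1), and let $r<p_\#$. Put
$$Y_i(\rho)=\iint_{Z_\rho}|v_i|^{r_i},\qquad M=1+\sup_i\iint_{Z_R}|v_i|^{p_i}.$$
Indices with $r_i\le p_i$ are handled by (H1). For the remaining large $i$ we have $p_i<r_i<\ell_i$. Put $\alpha_i=(r_i-p_i)/(\ell_i-p_i)$. Then
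$$\alpha_i\Big(1+\frac{p_i}n\Big)=\frac{(n+p_i)(r_i-p_i)}{p_ir_i}\le\kappa$$
for large $i$ and a fixed $\kappa\in(0,1)$, because $r<p_\#$ is equivalent to $(n+p)(r-p)<pr$.

Interpolation between $L^{p_i}$ and $L^{\ell_i}$ and Lemma 3.1 give
$$Y_i(\rho)\le CM\big((\rho'-\rho)^{-p_i}(Y_i(\rho')+M)\big)^\kappa ,$$
where we used that the bracket is at least $1$. Put $b=\kappa\sup_ip_i/(1-\kappa)$. By Young's inequality,
$$Y_i(\rho)\le2^{-b-1}Y_i(\rho')+C(\rho'-\rho)^{-b},$$
with $C$ independent of $i$. Iterate along $\rho_j=R(1-2^{-j-1})$. Since $Y_i(R)<\infty$ for each $i$, we obtain $\sup_iY_i(R/2)<\infty$. This gives (H2). ∎

## 4. Proof of Theorem 1

**Step 1: uniform bounds.** The one-dimensional Sobolev inequality gives
$$\sup_t|g_i(x,t)|^{r_i}\le C\int_0^T\big(|g_i|^{r_i}+|\partial_tg_i|^{r_i}\big)\,dt .$$
By (D), the right side converges in $L^1(\Omega)$. Also $g_i\to g$ in $W^{1,1}(0,T;L^1(\Omega))$, hence in $C([0,T];L^1(\Omega))$. Therefore $\sup_{i,t}\|g_i(t)\|_{r_i}<\infty$, and
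$$g_i(t_i)\to g(t)\ \text{ in }L^{(r_i)}(\Omega)\quad\text{whenever }t_i\to t.\tag{4.1}$$

Lemma 2.2(b) with $\omega=1$ gives, for all $\tau$,
$$\int_\Omega\Phi_{m_i}(u_i(\tau))+\iint_{Q_\tau}G_i\cdot Dv_i=\int_\Omega\Phi_{m_i}(u_{0,i})+\Gamma_i(\tau),\tag{4.2}$$
where
$$\Gamma_i(\tau)=\int_\Omega\big(u_i(\tau)\cdot g_i(\tau)-u_{0,i}\cdot g_i(0)\big)+\iint_{Q_\tau}\big(G_i\cdot Dg_i-u_i\cdot\partial_tg_i\big).$$
Let $S_i=\sup_t\|u_i(t)\|_{m_i+1}$, which is finite by weak continuity. By (A), (D) and Young's inequality,
$$\frac{S_i^{m_i+1}}{m_i+1}+\iint_Q|Dv_i|^{p_i}\le C(1+S_i).$$
Thus $S_i\le\max\{1,(2C(m_i+1))^{1/m_i}\}$. This is bounded, and $\limsup S_i\le1$ if $m=\infty$. It follows that $\|Dv_i\|_{p_i}$ and $\|G_i\|_{p_i'}$ are bounded.

Let $d=\operatorname{diam}\Omega$, and extend $f_i=v_i-g_i$ by zero. With $x=(x_1,x')$, we have a.e.
$$|f_i(x,t)|^{p_i}\le d^{\,p_i-1}\int_{\mathbb R}|Df_i(y,x',t)|^{p_i}\,dy .\tag{4.3}$$
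In particular, $\|v_i\|_{p_i}$ is bounded.

**Step 2: weak limits.** By (2.3), the functions $t\mapsto\int u_i(t)\cdot\phi$ are equicontinuous for each $\phi\in C_c^\infty(\Omega)$. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence such that
$$u_i(t_i)\rightharpoonup u(t)\ \text{ in }L^s(\Omega),\ 1\le s<r',\quad\text{whenever }t_i\to t.\tag{4.4}$$
By Lemma 2.1(i), $u$ is bounded with values in $L^{r'}(\Omega)$. It is therefore weak-$*$ continuous, and $u(0)=u_0$. If $m=\infty$, then $|u(t)|\le1$ for every $t$. In both cases,
$$\int\Phi_m(u(T))\le\liminf_i\int\Phi_{m_i}(u_i(T)).\tag{4.5}$$

We may also assume that $u_i,v_i,Dv_i,G_i$ converge weakly in $L^1(Q)$ to $u,v,Dv,G$. Then $v,Dv\in L^p(Q)$, $G\in L^{p'}(Q)$ and $\partial_tu=\operatorname{div}G$.

For large $i$, the functions $v_i-g_i$ are bounded in $L^s(0,T;W_0^{1,s}(\Omega))$ for each $1<s<p$. The same is true for $s=p$ if all $p_i\ge p$. Hence (B) gives $v-g\in L^p(0,T;W^{1,p}_0(\Omega))$.

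**Step 3: the relation $v\in\partial\Phi_m(u)$.** If $m<\infty$, Theorem 2(a) gives $u_i\to u$ a.e. along a subsequence, and $v=[u]^m$.

If $m=\infty$, apply Lemma 2.3 with $w_i=v_i$, some $q\in(1,p)$, and $s$ large. Bernoulli's inequality gives $u_i\cdot v_i=|v_i|^{r_i}\ge|v_i|-(r_i-1)$. Hence, for $0\le\zeta\in C_c^\infty(Q)$,
$$\iint\zeta\,u\cdot v=\lim_i\iint\zeta\,u_i\cdot v_i\ge\iint\zeta\,|v| .$$
Since $|u|\le1$, it follows that $u\cdot v=|v|$ a.e.

In both cases $v\in L^r(Q)$. So Lemma 2.2(b) applies to $(u,v,G)$ with $F=\Phi_m$.

**Step 4: convergence of gradients.** Let $\tau_i\to\tau$. By (D), (4.1), (4.4) and Lemma 2.1(ii), every term on the right of (4.2) at time $\tau_i$ converges to its counterpart at time $\tau$. Comparison with the identity (2.2) for the limit gives
$$\int\Phi_{m_i}(u_i(\tau_i))+\iint_{Q_{\tau_i}}G_i\cdot Dv_i\longrightarrow\int\Phi_m(u(\tau))+\iint_{Q_\tau}G\cdot Dv.\tag{4.6}$$
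Taking $\tau_i=T$ and using (4.5), we obtain
$$\limsup_i\iint_QG_i\cdot Dv_i\le\iint_QG\cdot Dv .$$
Lemma 2.4(b), with $U=Q$ and $\chi_i=1$, shows that $Dv_i\to Dv$ in measure and $G=A(z,u,Dv)$. Thus $(u,v)$ is a solution with data $(u_0,g)$.

By Scheffé's lemma, $G_i\cdot Dv_i\to G\cdot Dv$ in $L^1(Q)$. Coercivity then gives $Dv_i\to Dv$ in $L^{(p_i)}(Q)$. The right side of (4.3) now converges in $L^1(Q)$, so $|v_i|^{p_i}$ is uniformly integrable. Poincaré's inequality gives $v_i\to v$ in $L^1(Q)$. This proves (1.2).

**Step 5: uniformity in time.** Let $m<\infty$. By (2.2), $\|u(t)\|_{m+1}$ is continuous in $t$. Together with weak continuity, this gives $u\in C([0,T];L^{m+1}(\Omega))$.

By Step 4 and (4.6), $\int|u_i(\tau_i)|^{m_i+1}\to\int|u(\tau)|^{m+1}$ whenever $\tau_i\to\tau$. By (4.4) and Lemma 2.1(iii),
$$[u_i(\tau_i)]^{m_i+1}\to[u(\tau)]^{m+1}\quad\text{in }L^1(\Omega).$$
The same holds along every further subsequence. Since $[0,T]$ is compact and $\tau\mapsto[u(\tau)]^{m+1}$ is continuous in $L^1$, (1.3) follows. ∎

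The argument also reaches $m=0$, where the limit is a sign fast diffusion system (see [BF] for the one-dimensional model equation). The sign condition below holds whenever $N=1$, and whenever $A_i$ is a nonnegative scalar multiple of $\xi$.

**Proposition 4.1.** *Let $m_i\to0$, and assume (A) and (B) with fields independent of $u$. Suppose that $A_i(z,\xi)\cdot((e\otimes e)\xi)\ge0$ for all $e\in\mathbb R^N$. Let $(u_i,v_i)$ be solutions with data $(u_0,0)$, where $u_0\in L^\infty(\Omega)$. Then, along a subsequence, (1.2) holds and $u_i(t)\overset*\rightharpoonup u(t)$ in $L^\infty(\Omega)$ for all $t$. The limit satisfies $u(0)=u_0$, $v\in L^p(0,T;W_0^{1,p}(\Omega))$ and*
$$\partial_tu=\operatorname{div}A(z,Dv),\qquad|v|\le1,\qquad u\cdot v=|u| .$$

*Proof.* Fix $M>\|u_0\|_\infty$. Let $\chi\ge0$ be smooth, nondecreasing, constant near infinity, and zero exactly on $[0,M^{m_i}]$. Apply Lemma 2.2(b) with
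$$F(y)=\int_0^{|y|}\chi(s^{m_i})s^{m_i}\,ds,\qquad w=\chi(|v_i|)v_i.$$
The sign condition gives $G_i\cdot Dw\ge0$. Hence $\int F(u_i(t))\le\int F(u_0)=0$. So $|u_i|\le M$ and $|v_i|\le M^{m_i}\to1$.

Identity (4.2) bounds the gradients, and we extract weak limits as in Step 2. Then $|v|\le1$. As in Step 3, Lemma 2.3 and the inequality $u_i\cdot v_i=|u_i|^{1+m_i}\ge|u_i|-m_i$ give $u\cdot v=|u|$. Thus $v\in\partial\Phi_0(u)$ for $\Phi_0(y)=|y|$.

Lemma 2.2(b) applies to the limit with $F=\Phi_0$ and $r=2$. Since $\Phi_{m_i}\to\Phi_0$ uniformly on $\{|y|\le M\}$, the initial energies converge and (4.5) holds. Step 4 now applies unchanged. ∎

## 5. Proof of Theorem 3

We use the classical existence theorem for (1.4): for bounded $\Omega$, $m>0$, $p>1$ and $v_0\in C_c^\infty(\Omega)$, there is a solution with data $(u_0,0)$, where $u_0=[v_0]^{1/m}$. See [Be], and also [AL, BDMS].

In both parts of the theorem, $r>p$. Put $a=p/(r-p)$. Then
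$$ar=ap+p,\qquad r\ge p^*\iff ar\le n,\qquad r\ge p_\#\iff ap\le n.\tag{5.1}$$
The scaling $v\mapsto\lambda^av(\lambda x,t)$ preserves (1.4) without changing time. For $p=2$ and $m=m_c$, part (a) can also be seen by rescaling the well-known separated solutions with Aubin–Talenti profile (see [dPS]). Below $m_c$, a single rescaled profile carries vanishing energy, so we use a growing number of bumps.

The next lemma shows that the bumps persist for a time independent of their scale.

**Lemma 5.1.** *Let $0\le v_0\in C_c^\infty(\Omega)$, $\Lambda=\int v_0^r>0$ and $\int|Dv_0|^p\le M\Lambda$. Let $(u,v)$ solve (1.4) with data $(v_0^{1/m},0)$. Then*
$$\sup_t\int|v(t)|^r\le\Lambda,\qquad\iint_Q|Dv|^p\le\Lambda,$$
*and there is $c=c(p,r)>0$ such that*
$$\int|v(t)|^p\,v_0^{r-p}\ge c\Lambda\qquad\text{for }0\le t\le t_*:=\min\{T/2,\ 2^{-p}/M\}.\tag{5.2}$$

*Proof.* The upper bounds follow from (2.2). By (2.3) with $\phi=v_0$,
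$$\int u(t)\,v_0\ge\Lambda-\Lambda^{1/p'}(tM\Lambda)^{1/p}\ge\Lambda/2\qquad\text{for }t\le t_*.$$
For $\alpha,\beta\ge0$ we have
$$\alpha^{r-1}\beta\le\tfrac18(\alpha^r+\beta^r)+C\alpha^p\beta^{r-p}.$$
Indeed, the first term on the right suffices when $\alpha/\beta$ is very small or very large, and the second suffices otherwise. Apply this with $\alpha=|v(t)|$ and $\beta=v_0$, and integrate. This gives $\Lambda/2\le\Lambda/4+C\int|v(t)|^pv_0^{r-p}$. ∎

In the rest of this section, constants do not depend on the parameter $\lambda\to\infty$.

### Proof of (a)

Here $p<n$ and $ar\le n$. Let $\Omega=(-1,2)^n$, and fix $b\in C_c^\infty(B_1;[0,1])$ with $b\not\equiv0$. Put $J=\lceil\lambda^{1-ar/n}\rceil$, and divide $(0,1)^n$ into $J^n$ congruent cubes $C_j$ with centres $x_j$. For large $\lambda$, the balls $B^j=B_{1/\lambda}(x_j)$ lie in $C_j$. Let $(u,v)$ be a solution corresponding to
$$v_0(x)=\lambda^a\sum_jb(\lambda(x-x_j)).$$
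Since $J^n\asymp\lambda^{n-ar}$, (5.1) gives
$$\Lambda\asymp1,\qquad\int|Dv_0|^p=M\Lambda,\qquad\int u_0\le C\lambda^{-a},$$
where $M=\int|Db|^p/\int b^r$. By Lemma 5.1, (H1) and (H2) hold.

Apply (2.2) with $F'(y)=\min\{[y]^m,0\}$. This gives $\int F(u(t))\le0$, so $u\ge0$. Apply it again with $F'(y)=\min\{y_+^m,1\}$. This gives
$$\int F(u(t))\le\int F(u_0)\le\int u_0\le C\lambda^{-a}.$$
Hence $v\to0$ in measure on $Q$. Since $v$ is bounded in $L^r(Q)$ and $r>p$, we get $v\to0$ in $L^p(Q)$.

For a.e. $t<t_*$, let $\bar v_j$ be the mean of $v(t)$ over $C_j$. Hölder's inequality and the scale-invariant Sobolev–Poincaré inequality give
$$\lambda^p\int_{B^j}v^p\le C\|v-\bar v_j\|_{L^{p^*}(C_j)}^p+C\lambda^{p-n}\bar v_j^{\,p}\le C\int_{C_j}|Dv|^p+C\lambda^{p-n}J^n\int_{C_j}v^p .$$
We have $v_0^{r-p}\le\lambda^p\sum_j1_{B^j}$ and $\lambda^{p-n}J^n\le C\lambda^{-ap}$. Summing over $j$ and using (5.2) yields
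$$c\le C\int_{(0,1)^n}|Dv(t)|^p+C\lambda^{-ap}.$$
This proves (a), with $K=[0,1]^n\times[t_*/2,t_*]$. ∎

### Proof of (b)

Here $ap\le n<ar$. To reach the endpoint $ap=n$, we need the solution to decay quickly away from the bump. We arrange this by solving the equation in a narrow wedge and then reflecting.

Fix an integer $k\ge2\pi(p+1)$. Let $S$ be the part of $B_1$ where the polar angle of $(x_1,x_2)$ lies in $(0,\pi/k)$. Apply the one-dimensional Poincaré inequality on the circular arcs across $S$. On each arc $|x|$ is constant, and the length is at most $\pi|x|/k$. Hence, for every radial weight $\chi\ge0$,
$$\int_S\chi\,\frac{|f|^p}{|x|^p}\le\Big(\frac\pi k\Big)^p\int_S\chi\,|Df|^p\qquad\text{for }f\in W_0^{1,p}(S).\tag{5.3}$$

Fix $b\in C_c^\infty(S;[0,1])$ with $b\not\equiv0$. Solve (1.4) in $S\times(0,T)$ with zero lateral data and $v_0=\lambda^ab(\lambda x)$. Again $M$ is independent of $\lambda$, but now $\Lambda\asymp\lambda^{ar-n}\to\infty$. By (5.2) and (5.3), for a.e. $t<t_*$,
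$$c\Lambda\le\lambda^p\int_{S\cap B_{1/\lambda}}|v|^p\le\int_{S\cap B_{1/\lambda}}\frac{|v|^p}{|x|^p}\le\int_{S\cap B_{1/\lambda}}|Dv|^p .\tag{5.4}$$

Next use (2.2) with $F=\Phi_m$ and $\omega=|x|^\gamma$, where $\gamma\in\{p,p+1\}$. By Hölder's inequality and (5.3),
$$\iint|D\omega|\,|v|\,|Dv|^{p-1}\le\frac{\gamma\pi}k\iint\omega|Dv|^p\le\frac12\iint\omega|Dv|^p .$$
This term can therefore be absorbed, and we obtain
$$\iint|x|^{\gamma-p}|v|^p\le\iint\omega|Dv|^p\le2\int\omega\,\Phi_m(u_0)\le C\lambda^{ar-n-\gamma}\le C\lambda^{p-\gamma}.$$
The choice $\gamma=p$ shows that $v$ is bounded in $L^p$. The choice $\gamma=p+1$ shows that $v\to0$ in measure. Hence $v\rightharpoonup0$ in $L^p(S\times(0,T))$.

Finally, let $\mathcal G$ be the dihedral group of order $2k$ generated by the reflections in the two flat faces of $S$. Extend $u$ and $v$ to $Q=B_1\times(0,T)$ by
$$(u,v)(Ox,t)=\det O\,(u,v)(x,t),\qquad O\in\mathcal G.$$
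The zero boundary values give $v\in L^p(0,T;W_0^{1,p}(B_1))$.

For $\varphi\in C_c^\infty(Q)$, the weak form of (1.4) on $Q$ tested with $\varphi$ equals the weak form on $S\times(0,T)$ tested with
$$\varphi^\sharp(x,t)=\sum_{O\in\mathcal G}\det O\;\varphi(Ox,t).$$
This smooth function vanishes on $\partial S$. It is an admissible test function: multiply it by standard cutoffs vanishing near $\partial S$ and use dominated convergence. Thus the extended pair is a local solution in $Q$.

The extensions converge weakly to $0$ in $L^p(Q)$. By (5.4), their gradient energies on $K=\overline{B_{1/2}}\times[t_*/2,t_*]$ tend to infinity. ∎

## References

[ABKO] B. Andreianov, M. Bendahmane, K. H. Karlsen, S. Ouaro, Well-posedness results for triply nonlinear degenerate parabolic equations, *J. Differential Equations* 247 (2009), 277–302.

[AL] H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983), 311–341.

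[BC] Ph. Bénilan, M. G. Crandall, The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$, *Indiana Univ. Math. J.* 30 (1981), 161–177.

[BDMS] V. Bögelein, F. Duzaar, P. Marcellini, C. Scheven, Doubly nonlinear equations of porous medium type, *Arch. Ration. Mech. Anal.* 229 (2018), 503–545.

[Be] F. Bernis, Existence results for doubly nonlinear higher order parabolic equations on unbounded domains, *Math. Ann.* 279 (1988), 373–394.

[BF] M. Bonforte, A. Figalli, Total variation flow and sign fast diffusion in one dimension, *J. Differential Equations* 252 (2012), 4455–4480.

[CF] L. A. Caffarelli, A. Friedman, Asymptotic behavior of solutions of $u_t=\Delta u^m$ as $m\to\infty$, *Indiana Univ. Math. J.* 36 (1987), 711–728.

[Da] N. David, Phenotypic heterogeneity in a model of tumor growth: existence of solutions and incompressible limit, arXiv:2204.05590.

[DET] J. Droniou, R. Eymard, K. S. Talbot, Convergence in $C([0,T];L^2(\Omega))$ of weak solutions to perturbed doubly degenerate parabolic equations, *J. Differential Equations* 260 (2016), 7821–7860.

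[DGMS] T. Dębiec, P. Gwiazda, B. Miasojedow, Z. Szymańska, Stability of solutions of the porous medium equation with growth with respect to the diffusion exponent, arXiv:2403.19070.

[dPS] M. del Pino, M. Sáez, On the extinction profile for solutions of $u_t=\Delta u^{(N-2)/(N+2)}$, *Indiana Univ. Math. J.* 50 (2001), 611–628.

[GQ] O. Gil, F. Quirós, Convergence of the porous media equation to Hele-Shaw, *Nonlinear Anal.* 44 (2001), 1111–1131.

[KL] T. Kurkinen, Q. Liu, Quantitative stability for quasilinear parabolic equations, arXiv:2602.12657.

[KP] J. Kinnunen, M. Parviainen, Stability for degenerate parabolic equations, *Adv. Calc. Var.* 3 (2010), 29–48.

[Lu] T. Lukkari, Stability of solutions to nonlinear diffusion equations, arXiv:1206.2492.

[Mo] A. Moussa, Some variants of the classical Aubin–Lions lemma, *J. Evol. Equ.* 16 (2016), 65–93.

[MR] K. Moring, R. Rainer, Stability for systems of porous medium type, arXiv:2007.00401.
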